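# Equation of motion and critical rotation for oscillating superflow in immiscible Bose–Einstein condensates

Claude

*Autonomous unpublished manuscript*

## Abstract

An immiscible two-component condensate in a ring of varying width can either circulate or rock back and forth, as simulations of an elliptical trap have shown. Here we derive the law behind this behaviour from the two-dimensional Gross–Pitaevskii equations. For a thin racetrack of any smooth shape in the Thomas–Fermi regime, we prove that the domains move like a pendulum, up to a force bounded linearly by the energy in all other excitations. This gives the threshold between the two flow regimes in closed form, a logarithmic divergence of the period, and non-uniform tracks on which the flow never reverses. We also give an energy condition under which the domain walls stay trapped for all time.

## 1 Introduction

Circulation in a ring-shaped Bose–Einstein condensate is quantised. Two immiscible condensates that separate along the ring escape this constraint, since neither of them closes on itself, and they can rotate at any speed [1,2].

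White and Busch [3] simulated such a mixture in an elliptical racetrack of varying width. They found uni-directional flow for fast rotation or weak immiscibility, oscillating flow otherwise, and a peak in the period at the transition. They explained this by the energy needed to lengthen the domain walls, but gave no equation of motion and no formula for the threshold.

Static walls are well understood. Their tension has been calculated [4], and the sharp-interface limit of the energy has been proved [5]. In one dimension the wall is unique and stable, and it can be pinned by a weak potential [6–8]. For magnetic walls, collective-coordinate models show that a varying cross-section acts as a potential [9]. We know of no earlier derivation of the racetrack dynamics from the Gross–Pitaevskii (GP) equations.

In this work we give one. It holds for any smooth track, any inter-component coupling in the immiscible range and any number of domains. It also allows initial states that contain sound or other excitations.

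The overall strategy comes from vortex dynamics [10]: one combines energy and momentum balance and applies Gronwall's inequality to the excess energy. Walls present an additional difficulty. The flow stretches their profile, which changes the force at first order in the deformation but the energy only at second order. In some advected phase-field models this spoils the limiting surface tension [11]. We show that in a condensate the first-order term averages out in time. To do so we construct a virial-type functional, in the spirit of those used for kink stability [12].

## 2 Mean-field model

As in [3], both components have mass $m$ and self-coupling $g$, and $\gamma=g_{12}/g>1$. We measure energies in units of the chemical potential $\mu$, densities in units of $\mu/g$, and lengths in units of the track size $L_0$. With $\epsilon=\hbar/(L_0\sqrt{m\mu})$ and the time unit $L_0\sqrt{m/\epsilon\mu}$, the GP equations for $\Psi=(\psi_1,\psi_2)$ are

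$$
i\epsilon^{3/2}\partial_t\psi_j=-\frac{\epsilon^2}{2}\nabla^2\psi_j+\mathcal V_j\psi_j,\qquad \mathcal V_j=\rho_j+\gamma\rho_{3-j}-n .\tag{1}
$$

Here $\rho_j=|\psi_j|^2$, and $n=1-V/\mu$ describes the trap.

The centre line of the track is a simple closed curve on which a smooth function $h$ vanishes, with $\nabla h\neq0$. The trap depends only on $\zeta=h/\delta$. We take $n(\zeta)$ smooth, positive for $|\zeta|<1$, with simple zeros at $\pm1$, and negative for $1<|\zeta|\le\zeta_0$. The condition $\Psi=0$ at $|\zeta|=\zeta_0$, inside the barrier, isolates the ring. A ring of the potential used in [3] has this form. We consider $H^2$ solutions, which exist for all time [13].

Let $s$ be arclength along the centre line, measured anticlockwise. We normalise $h$ so that $d\theta=ds/|\nabla h|$ defines an angle of period $2\pi$, and extend $\theta$ to be constant along the gradient lines of $h$. On the centre line we write

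$$\ell(\theta)=ds/d\theta=|\nabla h| .$$

To leading order the track has width $2\delta/\ell(\theta)$, and equal intervals of $\theta$ hold equal numbers of atoms. Any positive width profile can be obtained by choosing $h$. The unit vectors along and across the level lines of $h$ are $\mathbf T$ and $\mathbf N$.

Write $A_j=|\psi_j|$, $\rho=\rho_1+\rho_2$ and $\langle\cdot\rangle=\delta^{-1}\int\cdot\,d\mathbf x$. The currents are $\mathbf J_j=\sqrt\epsilon\,\mathrm{Im}(\bar\psi_j\nabla\psi_j)=A_j\mathbf q_j$, with sum $\mathbf J$. The populations are conserved, and so is

$$
E=\Big\langle \tfrac12\sum_j|\mathbf q_j|^2+\tfrac\epsilon2|\nabla A|^2+\frac F\epsilon\Big\rangle,\qquad F=\tfrac12(\rho-n_+)^2+n_-\rho+(\gamma-1)\rho_1\rho_2 ,\tag{2}
$$

where $n_\pm=\max(\pm n,0)$. The momentum along the track and the angular momentum are

$$P=\langle|\nabla h|\,\mathbf T\cdot\mathbf J\rangle,\qquad L=\langle\mathbf x^\perp\cdot\mathbf J\rangle .$$

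All limits below refer to a thin track in the Thomas–Fermi regime,

$$\epsilon,\delta\to0,\qquad \epsilon|\ln\epsilon|/\delta^2\to0 .\tag{3}$$

The track is thus much wider than the healing length, and the walls are extended lines.

The tension of a flat wall at unit density is

$$
\sigma=\min\int_{\mathbb R}\Big(\tfrac12|A'|^2+W(A)\Big)dz,\qquad W=\tfrac12(|A|^2-1)^2+(\gamma-1)A_1^2A_2^2,\tag{4}
$$

where $A$ runs from $(0,1)$ to $(1,0)$.

Let $\chi(\theta)$ be the indicator function of finitely many arcs, whose endpoints $\theta_k$ are the walls. A sequence of states has *pattern* $\chi$ if $\rho_1\to n_+\chi$ and $\rho_2\to n_+(1-\chi)$ in $L^1(d\theta\,d\zeta)$. With $\nu_c=\int n_+^c\,d\zeta$, we define

$$
I=\nu_1\int_0^{2\pi}\ell^2d\theta,\qquad u(\theta)=\frac{\sigma\nu_{3/2}}{\ell(\theta)},\qquad U(\Theta)=\sum_k u(\theta_k+\Theta).\tag{5}
$$

These are the inertia of the flow, the energy of one wall, and the wall energy of the pattern shifted by $\Theta$.

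## 3 Results and Discussion

### 3.1 Equation of motion

**Theorem 1.** *Consider solutions of (1) whose initial states have a pattern $\chi$ with at least two walls, and for which $E\to E_0$ and $P(0)\to P_0$. Along a subsequence there is a function $\Theta(t)$, with Lipschitz derivative, $\Theta(0)=0$ and $I\dot\Theta(0)=P_0$, such that the following hold.*

*(i) The state at time $t$ has pattern $\chi(\theta-\Theta(t))$, and $P(t)\to I\dot\Theta(t)$, both uniformly on bounded time intervals. Also $L\to2\nu_1\mathcal A\,\dot\Theta$ weakly in time, where $\mathcal A$ is the area enclosed by the track.*

*(ii) The excess energy $D=E_0-\frac12I\dot\Theta^2-U(\Theta)$ is non-negative, and for almost every $t$*

$$\big|I\ddot\Theta+U'(\Theta)\big|\le\Lambda D,\qquad \Lambda=C_\gamma\max|\ell'/\ell|,\tag{6}$$

*where $C_\gamma$ depends only on $\gamma$.*

The proof is given in Appendices A–C. Since $\dot D=-\dot\Theta\,(I\ddot\Theta+U')$, inequality (6) implies

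$$D(0)\,e^{-\Lambda\int_0^t|\dot\Theta|}\le D(t)\le D(0)\,e^{\Lambda\int_0^t|\dot\Theta|}.\tag{7}$$

We call the initial states *prepared* if $D(0)=0$. They exist for every pattern and every $\dot\Theta(0)$, and are obtained by imprinting the velocity $\dot\Theta(0)\,\ell\,\mathbf T$ on each domain (Lemma 2). For prepared states, (7) gives $D\equiv0$, and therefore

$$\boxed{\,I\ddot\Theta=-U'(\Theta)\,}\tag{8}$$

Solutions of (8) are unique, so no subsequence is needed in this case. The walls supply the potential, while the whole superfluid supplies the inertia.

### 3.2 Oscillatory flow regime

Take prepared states with $E_0<\max U$, and let $\Theta_\pm$ be the turning points. If $U'(\Theta_\pm)\ne0$, the motion is periodic, with period

$$\mathcal T=\sqrt{2I}\int_{\Theta_-}^{\Theta_+}\frac{d\Theta}{\sqrt{E_0-U(\Theta)}} .\tag{9}$$

The GP flow therefore reverses any prescribed number of times once $\epsilon$ and $\delta$ are small enough.

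Confinement of the walls needs neither preparation nor a bound on the time.

**Theorem 2.** *In the setting of Theorem 1, let $\chi$ have two walls and let $E_0<4\min u$. Suppose that $U(\Theta_1),U(\Theta_2)>E_0$ for some $\Theta_1<0<\Theta_2$. Then*

$$\sup_{t\in\mathbb R}\ \min_{\Theta_1\le\Theta\le\Theta_2}\big\|\rho_1(t)-n_+\chi(\cdot-\Theta)\big\|_{L^1}\to0 .$$

The condition $E_0<4\min u$ excludes the creation of a second pair of walls. The proof is in Appendix D.

### 3.3 Uni-directional superflow regime

Prepared states with $E_0>\max U$ circulate without reversing, with lap time

$$\mathcal T=\sqrt{I/2}\int_0^{2\pi}\frac{d\Theta}{\sqrt{E_0-U(\Theta)}}.\tag{10}$$

The transition therefore lies exactly at $\frac12I\dot\Theta(0)^2=\max U-U(0)$.

It was suggested in [3] that oscillations occur in any geometry that forces a wall to change its length. Equation (8) shows that only the sum over all walls matters. For two domains of equal population, $U=u(\Theta)+u(\Theta+\pi)$. An oscillatory regime then exists if and only if the width, as a function of $\theta$, has a non-constant even Fourier component.

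For example, take a width proportional to $1+c\cos\theta$ with $0<c<1$. Each wall changes its length by the factor $(1+c)/(1-c)$ during a lap. Yet $U$ is constant, and prepared states circulate however slowly they are launched.

### 3.4 The elliptical racetrack

For the trap of [3], take $h=ab\,(\sqrt{x^2/a^2+y^2/b^2}-1)$ with semi-axes $a<b$. The centre line is $(a\cos\theta,b\sin\theta)$. For equal populations with walls initially on the minor axis,

$$\ell^2=a^2\sin^2\theta+b^2\cos^2\theta,\qquad I=\pi\nu_1(a^2+b^2),\qquad U=2\sigma\nu_{3/2}/\ell(\Theta).$$

Prepared states oscillate for $0<|\dot\Theta(0)|<\Omega_0$ and circulate for $|\dot\Theta(0)|>\Omega_0$, where $\frac12I\Omega_0^2=U(\pi/2)-U(0)$. In physical units,

$$
\Omega_0^2=\frac{4\nu_{3/2}}{\pi\nu_1}\,\sigma(\gamma)\,\frac{\hbar\sqrt\mu}{m^{3/2}}\;\frac{b-a}{ab\,(a^2+b^2)} .\tag{11}
$$

For a parabolic transverse profile the first factor is $9/8$. At fixed $\mu$, the threshold does not depend on the overall width of the track.

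Expanding $U$ at its minimum gives the small-oscillation frequency $\Omega_0\sqrt{a(a+b)/2b^2}$. Expanding it at its maximum, in (9) and (10), gives on both sides of the transition

$$
\mathcal T=\frac{2}{\Omega_{\rm s}}\ln\frac{\Omega_0}{\big||\dot\Theta(0)|-\Omega_0\big|}+O(1),\qquad \Omega_{\rm s}=\Omega_0\sqrt{\frac{b(a+b)}{2a^2}} .\tag{12}
$$

In the thin-track limit, the peak in the period is thus a logarithmic divergence.

The simulations in [3] start from the ground state in a frame rotating at frequency $\Omega$. This state is not prepared, because rigid rotation differs from steady flow along an ellipse. Put $p=(b^2-a^2)/(b^2+a^2)$.

**Theorem 3.** *Let the initial states minimise $E-\Omega L$, with $\Omega>0$ and $\langle\rho_1\rangle=\langle\rho_2\rangle=\frac12\langle n_+\rangle$. Then the walls start on the minor axis, and*

$$E_0=U(0)+\tfrac12I\Omega^2,\qquad \dot\Theta(0)=\Omega\sqrt{1-p^2},\qquad D(0)=\tfrac12I\Omega^2p^2 .$$

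*Moreover, with $\Lambda=C_\gamma\,p/\sqrt{1-p^2}$:*

*(i) If $\Omega<\Omega_0$ and $b\le2a$, the walls stay away from the major axis for all time, in the sense of Theorem 2.*

*(ii) If $\Omega^2(1-p^2e^{\pi\Lambda/2})>\Omega_0^2$, they cross the major axis without stopping.*

*(iii) If $\Omega^2(1-p^2e^{-\pi\Lambda/2})<\Omega_0^2$, they cannot reach it on their first swing.*

For weak ellipticity, (ii) and (iii) locate the critical rotation for this protocol at

$$\Omega_c=\Omega_0\,\frac{a^2+b^2}{2ab}\,\big(1+O(p^3)\big).\tag{13}$$

For $\Omega$ of order $\Omega_0$, the right-hand side of (6) is $O(p^3)\,I\Omega_0^2$ over any fixed number of swings. The whole trajectory then follows (8) to that accuracy.

The trap simulated in [3] is neither very thin nor weakly elliptical, so the following comparison is only indicative. We read its parameters as $a=11.2\,\mu$m and $b=20.2\,\mu$m, and its rotation frequency as an angular frequency. A parabolic Thomas–Fermi profile gives $\mu\approx3.3\times10^{-31}$ J. With the weak-immiscibility value $\sigma\approx\sqrt{(\gamma-1)/2}$ [4], the leading term of (13) is $6.4\,{\rm s}^{-1}$ for $\gamma=1.2$ and $7.6\,{\rm s}^{-1}$ for $\gamma=1.4$. At $\Omega=7$, Ref. [3] indeed reports uni-directional flow in the first case and oscillations in the second.

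## 4 Conclusion

We have derived the motion of immiscible condensates around a thin racetrack from the coupled GP equations. The domains shift rigidly in the mass coordinate and obey a pendulum equation, which determines the transition, the periods and the track shapes that allow flow reversal.

The results are limit theorems, and we have not obtained convergence rates. The pendulum law holds on bounded time intervals, and only confinement is proved for all time. For prepared states the threshold is exact at every ellipticity. For release from a rotating trap it is determined only at weak ellipticity, since we have not evaluated $C_\gamma$.

## A Energy decomposition

The metric is $\alpha^2d\theta^2+\beta^2dh^2$, with $\alpha=\ell+O(\delta)$ and $\beta=1/|\nabla h|=1/\ell+O(\delta)$. Hence $\langle\cdot\rangle=\int\cdot\;\alpha\beta\,d\theta\,d\zeta$. The next two lemmas adapt the Modica–Mortola argument [5,14] to a thin track.

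**Lemma 1.** *Any sequence of states with bounded energy has a subsequence with a pattern. For this subsequence and any continuous $f(\theta)\ge0$,*

$$\liminf\big\langle f\,(\tfrac\epsilon2|\partial_TA|^2+F/\epsilon)\big\rangle\ge\sum_kf(\theta_k)u(\theta_k).$$

*Proof.* Since $\langle F\rangle=O(\epsilon)$, we have $\rho\to n_+$ in $L^2$ and $\rho_1\rho_2\to0$ in $L^1$.

Let $d(A)$ be the distance from $(0,1)$ in the metric $\sqrt{2W}\,|dA|$ on the quadrant, truncated at $d(1,0)=\sigma$. Put $\Sigma=d(A/\sqrt n)$. Because $F=n^2W(A/\sqrt n)$ where $n>0$, on compact subsets of $|\zeta|<1$ we have

$$
n^{3/2}|\partial_T\Sigma|\le\sqrt{2F}\,|\partial_TA|\le\tfrac\epsilon2|\partial_TA|^2+F/\epsilon,\qquad |\partial_\zeta\Sigma|\le C\sqrt F\,(\delta|\nabla A|+|A|).
$$

Thus $\Sigma$ is locally bounded in $BV$, and $\partial_\zeta\Sigma\to0$ in $L^1_{\rm loc}$. A subsequence converges to $\sigma\chi(\theta)$, where $\chi\in\{0,1\}$ has finitely many jumps. This is the pattern. The first inequality and lower semicontinuity of the variation give the bound. ∎

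**Lemma 2.** *For any pattern with at least two walls and any smooth field $\mathbf v(\mathbf x)$, there are states with that pattern such that*

$$\langle\tfrac\epsilon2|\nabla A|^2+F/\epsilon\rangle\to U(0),\qquad \langle|\mathbf q_j-\mathbf vA_j|^2\rangle\to0 .$$

*The populations may be prescribed, provided that they tend to those of the pattern and sum to $\langle n_+\rangle$.*

*Proof.* Use the bulk amplitude $\min(\sqrt{n_+},\epsilon^{-1/4}n_+)$. Its energy is $O(\epsilon|\ln\epsilon|/\delta^2+\sqrt\epsilon)$.

Near each wall, multiply it by the minimiser of (4), modified to be constant for $|z|\ge z_1$ and evaluated at $z=\pm\sqrt{\max(n,n_0)}\,(s-s_k)/\epsilon$. The wall energy tends to $U(0)$ as first (3) is taken and then $z_1\to\infty$, $n_0\to0$. Shifting one wall by $o(1)$ and multiplying by $1+O(\epsilon)$ fixes the populations at a cost $o(1)$.

On each slightly enlarged domain, attach the phase factor $e^{iS/\sqrt\epsilon}$, where

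$$S=\int^\theta\mathbf v\cdot\partial_\theta\mathbf x\,d\theta+h\,\mathbf v\cdot\partial_h\mathbf x ,$$

with the coefficients evaluated at $h=0$. This phase is single-valued on the domain, and $\nabla S=\mathbf v+O(\delta)$. Smoothing and taking a diagonal sequence completes the construction. ∎

The choice $\mathbf v=\dot\Theta(0)|\nabla h|\mathbf T$ gives prepared states.

**Rigid transport.** Integrating the continuity equations across the track gives

$$\partial_t\!\int\rho_j\,\alpha\beta\,d\zeta+\partial_\theta\mathcal J_j=0,\qquad \mathcal J_j=\int\mathbf J_j\cdot\mathbf T\,\beta\,d\zeta .$$

The fluxes $\mathcal J_j$ are bounded in $L^1(d\theta)$, uniformly in time. By Arzelà–Ascoli and Lemma 1, a subsequence has a pattern $\chi(\theta,t)$ at every time, locally uniformly in $t$.

Hence $A_j$ converges strongly in $L^2(d\theta\,d\zeta\,dt)$, and we may assume that $\mathbf q_j$ converges weakly there. The weak limit of $\mathcal J_j$ therefore vanishes where component $j$ is absent.

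The total density converges to $n_+$, so the limit of $\mathcal J_1+\mathcal J_2$ is a bounded function of $t$ alone. We call it $\nu_1\dot\Theta$. It follows that $\mathcal J_1\rightharpoonup\nu_1\dot\Theta\chi$ and

$$\partial_t\chi+\dot\Theta\,\partial_\theta\chi=0,$$

which is the rigid shift in Theorem 1(i).

Testing the continuity equation with $\delta$ times a smooth function of $(\theta,\zeta,t)$ shows that $\mathbf J\cdot\mathbf N\rightharpoonup0$. Together with $\int\mathbf J\cdot\mathbf T\,d\zeta\rightharpoonup\nu_1\ell\dot\Theta$, this gives $P\rightharpoonup I\dot\Theta$ and $L\rightharpoonup2\nu_1\mathcal A\dot\Theta$.

**Excess energy.** Integrate each term of (2) across the track and pass to the limit as measures in $(\theta,t)$. Denote the tangential and normal parts of the hydrodynamic energy by $\mathsf H_T,\mathsf H_N$, those of the quantum pressure energy by $\mathsf Q_T,\mathsf Q_N$, and the limit of $F/\epsilon$ by $\mathsf F$.

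Weak lower semicontinuity with the Cauchy–Schwarz inequality, and Lemma 1 with Fatou's lemma, give respectively

$$
\mathsf H_T\ge\mathsf H_0:=\tfrac12\nu_1\ell^2\dot\Theta^2d\theta\,dt,\qquad \mathsf Q_T+\mathsf F\ge\mathsf W:=\sum_ku(\theta)\,\delta_{\theta_k+\Theta(t)}(d\theta)\,dt .
$$

Therefore

$$\mathsf D=(\mathsf H_T-\mathsf H_0)+\mathsf H_N+\mathsf Q_N+(\mathsf Q_T+\mathsf F-\mathsf W)\tag{A.1}$$

is a sum of four non-negative measures. By energy conservation its integral over $\theta$ is $D(t)\,dt$, so $D\ge0$.

## B Torque balance

Equation (1) implies

$$
\partial_t\mathbf J+\nabla\cdot\sum_j\big(\mathbf q_j\otimes\mathbf q_j+\epsilon\nabla A_j\otimes\nabla A_j\big)=\frac\epsilon4\nabla\nabla^2\rho-\frac{\nabla F+n\nabla(\rho-n_+)}{\epsilon}.\tag{B.1}
$$

We test this with a field $\mathbf X=X^\theta\partial_\theta+X^h\partial_h$ that preserves the background density and does not shear the cross-sections. With $\lambda(\theta)=\nu_1^{-1}\int_{-1}^1\alpha\beta n\,d\zeta=1+O(\delta)$, set

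$$X^\theta=\frac1\lambda,\qquad X^h=-\frac{\delta}{\alpha\beta n}\int_{-1}^{\zeta}\partial_\theta\Big(\frac{\alpha\beta}{\lambda}\Big)\,n\,d\zeta' .$$

Then $\nabla\cdot(n\mathbf X)=0$. The integral vanishes at both simple zeros of $n$, so $X^h$ is $\delta^2$ times a uniformly smooth function of $(\theta,\zeta)$.

Cut off $X^h$ near $|\zeta|=\zeta_0$, so that $\mathbf X$ is tangent to the boundary and no boundary terms arise. In the cut-off region, $\nabla\cdot(n\mathbf X)=O(\delta)$ and $\rho\le CF$.

In the frame $(\mathbf T,\mathbf N)$, the symmetric gradient of $\mathbf X$ is $\mathrm{diag}(\ell'/\ell,-\ell'/\ell)+O(\delta)$. Also $\nabla\cdot\mathbf X=O(\delta)$ and $\nabla\nabla\cdot\mathbf X=O(1)$. The right-hand side of (B.1) therefore contributes

$$\tfrac\epsilon4\langle\nabla\nabla\!\cdot\!\mathbf X\cdot\nabla\rho\rangle+\epsilon^{-1}\big\langle F\,\nabla\!\cdot\!\mathbf X+(\rho-n_+)\nabla\!\cdot\!(n\mathbf X)\big\rangle=O(\sqrt\epsilon+\delta).$$

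It follows that $\langle\mathbf X\cdot\mathbf J\rangle=P+O(\delta)$ is uniformly Lipschitz in time. Thus $P\to I\dot\Theta$ locally uniformly, $\dot\Theta$ is Lipschitz, and

$$I\ddot\Theta\,dt=2\int_\theta\frac{\ell'}{\ell}\,(\mathsf H_T-\mathsf H_N+\mathsf Q_T-\mathsf Q_N).$$

The measure $\mathsf H_0$ contributes nothing, because $\int\ell\ell'\,d\theta=0$. Next write

$$2\mathsf Q_T=\mathsf W+(\mathsf Q_T+\mathsf F-\mathsf W)+(\mathsf Q_T-\mathsf F).$$

Since $u'=-u\ell'/\ell$, the term $\mathsf W$ contributes $-U'(\Theta)\,dt$. By (A.1), inequality (6) now follows from

$$|\mathsf Q_T-\mathsf F|\le C_\gamma\mathsf D .\tag{B.2}$$

Away from the curves $\theta=\theta_k+\Theta(t)$ this is immediate, because there $\mathsf Q_T+\mathsf F\le\mathsf D$. It remains to prove (B.2) on these curves.

## C Equipartition at a moving wall

In this appendix $\lesssim$ denotes a bound whose constant depends only on $\gamma$, and $(\cdot,\cdot)$ is the $L^2(dz)$ product.

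### C.1 The flat wall

We use the following published facts about (4). They are Theorems 2.1 and 3.1 of [6], after rescaling $z$, together with the uniqueness result of [7].

- The non-negative minimiser $\Phi$ is unique up to translation. It is positive, satisfies $\Phi_1'>0>\Phi_2'$, and approaches its limits exponentially.
- For any non-negative minimising sequence, $A-\Phi\to0$ in $H^1$ after translation, along a subsequence.
- The operator $\mathcal L=-\partial_z^2+\nabla^2W(\Phi)$ is non-negative. Its kernel is spanned by $\Phi'$, and its essential spectrum is bounded away from zero.

Choosing the $L^2$-closest translate and expanding the energy, these facts give a $Y_0>0$ with the following property. Any non-negative competitor with energy at most $\sigma+Y$, where $Y\le Y_0$, satisfies

$$\|A-\Phi(\cdot-z_0)\|_{H^1}^2\lesssim Y\quad\text{for some }z_0.\tag{C.1}$$

We call the half-line on which $\Phi_j\to0$ the *empty side* of component $j$. From $\Phi_j''=2\mathcal V_j\Phi_j$ we get $|\Phi_j'|/\Phi_j\to\sqrt{2(\gamma-1)}$ on that side. Each derivative of $\Phi_j$ is bounded by a multiple of $\Phi_j$.

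### C.2 A corrector on one level line

Fix a wall, with limiting position $s_*(t)$ and with component 1 ahead of it. The other orientation follows by exchanging the components. Use $z=s/\epsilon$ as the coordinate on each level line, and extend functions periodically.

The *window* is $|s-s_*|<3r$. We take $r$ so small that it contains no other wall and that $\ell$ varies on it by less than a factor of two. Let $f$ be a smooth function of $s-s_*$ with values in $[0,1]$, equal to $1$ for $|s-s_*|\le r$ and to $0$ for $|s-s_*|\ge2r$. With primes denoting $\partial_z$, define on each line

$$
\mathcal E=\int_{\rm window}\!(\tfrac12|\Psi'|^2+F)\,dz,\qquad \mathcal P=\int f\,(\tfrac12|A'|^2-F)\,dz,\qquad \mathcal N_j=-\tfrac12\psi_j''+\mathcal V_j\psi_j .
$$

Let $\mathcal E_{\rm tot}$ be the analogue of $\mathcal E$ for the whole line.

A line is *regular* if $\mathcal E_{\rm tot}\le1/\eta$ and $A$ is within $\eta$ of its limit in $L^2(ds)$. We let $\eta\to0$ so slowly that the irregular pairs $(t,\zeta)$ have measure $o(1)$. Below, $C$ and $o(1)$ may depend on $r$, $n_0$ and the track.

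**Lemma 3.** *On lines with $n\ge n_0>0$ there is a $C^2$ functional $\mathcal G[\Psi]$ on $L^2$, with gradient $\Gamma$, such that it and its rate of change $\mathcal R=D\mathcal G[-i\mathcal N]$ satisfy the following.*

*(a) $|\mathcal G|\le C\epsilon^{-1/2}(1+\mathcal E_{\rm tot})$ and $\|\Gamma\|_{H^1}^2+\|\partial_n\Gamma\|_{L^2}^2\le C(1+\mathcal E_{\rm tot})$.*

*(b) $|D^2\mathcal G[\xi_1,\xi_2]|\lesssim\|\xi_1\|\|\xi_2\|$. Here $\|\xi\|^2$ is the integral of $|\xi|^2$ over the window, plus $o(1)$ times its integral over the line.*

*(c) $|\mathcal R|\lesssim\mathcal E+o(1)(1+\mathcal E_{\rm tot})$.*

*(d) On regular lines, $|\mathcal P-\mathcal R|\lesssim\mathcal E-\sigma n^{3/2}+o(1)$.*

*Proof.* We construct $\mathcal G$ for $n=1$. For other $n$ we use $\sqrt n\,\mathcal G[n^{-1/2}\Psi(\cdot/\sqrt n)]$, keeping $f$ fixed as a function of $s$. Then $\mathcal E$, $\mathcal P$ and $\mathcal R$ all scale as $n^{3/2}$, and the constant in (b) is unchanged.

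*Construction.* Let $K\ge0$ be a smooth even function supported in $[-1,1]$, with unit integral. Define

$$\Xi_j=z\Phi_j'-c_j\,K*\Phi_j',$$

choosing $c_j$ so that $(\Xi_j,\Phi_j)=0$. This is possible because $K*\Phi_j'$ has one sign. Choose real $\Pi_j\in C_c^\infty$ with $(\Pi_j,\Phi_j)=1$.

With $\omega(z)=(2/\pi)(1+z^2)^{-2}$, define the local masses $m_j(y)=\int\omega(z-y)\rho_j\,dz$. Write $m^0(y)$ for their values when $\Psi=\Phi$. The function $m_1^0$ is a diffeomorphism of $\mathbb R$ onto $(0,1)$, and we call its inverse $\tau$. Choose $\kappa\in C_c^\infty((0,1)\times(0,\infty))$ with $\int\kappa(m^0(y))\,dy=1$.

Where $\kappa(m(y))\neq0$, the quantity $\hat z=y-\tau(m_1(y))$ estimates the wall position. Set

$$B_j(y)=\int\Xi_j(z-\hat z)\,\psi_j\,dz,\qquad Z_j(y)=\int\Pi_j(z-\hat z)\,\psi_j\,dz,$$

and let $\mathcal G=\mathcal G^{(1)}+\mathcal G^{(2)}$, where

$$
\mathcal G^{(1)}=\sum_jc_j\,\mathrm{Im}\!\int f\,\bar\psi_j\,(K'*\psi_j)\,dz,\qquad \mathcal G^{(2)}=-2\sum_j\int f(y)\,\kappa(m(y))\,\mathrm{Im}(B_j\bar Z_j)\,dy .
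$$

*Proof of (a)–(c).* Let $\mathsf M$ be the bounded, real, antisymmetric operator with kernel $\frac12(f(z)+f(z'))K'(z-z')$. The gradient of $\mathcal G^{(1)}$ is $-2ic_j\mathsf M\psi_j$. Moreover, $\mathsf M\psi_j=fK*\psi_j'$ up to $O(\epsilon)$ times a local average of $|\psi_j|$.

The integrand of $\mathcal G^{(2)}$ is a smooth function of $\Psi\in L^2(\omega(z-y)dz)$. It vanishes outside a bounded set and has bounded first and second derivatives. Integrating over $y$ gives (b), because $\omega*f\le1$ everywhere and $\omega*f=O(\epsilon^3)$ outside the window.

Let $\mathcal S$ be the set of $y\in\operatorname{supp}f$ with $m(y)\in\operatorname{supp}\kappa$. For $y\in\mathcal S$, the energy weighted by $\omega(z-y)$ is bounded below. Otherwise $A$ would be close to a single minimum of $W$ on a long interval, and one of the $m_j$ would be small. Hence $|\mathcal S|\lesssim\mathcal E+o(1)\mathcal E_{\rm tot}$.

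The gradient of $\mathcal G^{(2)}$ obeys

$$|\Gamma^{(2)}|\lesssim(\omega*1_{\mathcal S})(1+|\Psi|),\qquad |\partial_z\Gamma^{(2)}|\lesssim(\omega*1_{\mathcal S})(1+|\Psi|+|\Psi'|).$$

Using $|\Psi|^4\lesssim1+F$ for $\mathcal G^{(2)}$, and $(|\Psi|-2)_+^4\lesssim F$ for $\mathcal G^{(1)}$, we obtain

$$\|\Gamma\|_{H^1}^2+\|\Gamma\|_{L^4}^4\lesssim\mathcal E+o(1)(1+\mathcal E_{\rm tot}).$$

Since $|\mathcal V_j\psi_j|\lesssim F^{1/2}+F^{3/4}$, integration by parts and Young's inequality give (c).

Differentiating in $n$ applies $z\partial_z$ to the kernels. This preserves their bounds and the zero mean of $K'$, which gives the bound on $\partial_n\Gamma$. Finally, $|\mathcal G|\le C\|\Psi\|_{L^2}\|\Psi'\|_{L^2}+C|\mathcal S|+o(1)(1+\mathcal E_{\rm tot})$, and $\|\Psi\|_{L^2}^2\le C(\epsilon^{-1}+\mathcal E_{\rm tot})$. This completes (a).

*Proof of (d).* On a regular line there are points near the two ends of the window, outside $\operatorname{supp}f$, where $A$ is within $C\eta$ of the respective minima of $W$. Extending $A$ from these points to the minima costs energy $O(\eta^2)$.

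Put $Y=\mathcal E-\sigma+o(1)$, with the last term large enough that $Y$ dominates this cost and all $o(1)$ errors below. If $Y>Y_0$, then $\mathcal E\lesssim Y$, and (d) follows from (c) and $|\mathcal P|\le\mathcal E$.

Suppose now that $Y\le Y_0$, where we may take $Y_0$ small. Move the origin to the point $z_0$ of (C.1). Between the two chosen points,

$$A=\Phi+w,\qquad \|w\|_{H^1}^2+\sum_j\|\varpi_j\|_{L^2}^2\lesssim Y,\qquad \varpi_j=\mathrm{Im}(\bar\psi_j\psi_j')/A_j .$$

By regularity, the origin lies within $o(1/\epsilon)$ of the centre of the window. Tails of $\Phi'$, $\Xi$ and $\omega$ in the region $f\neq1$ therefore contribute $o(1)$.

We have $\frac12|\Phi'|^2=W(\Phi)$, $\Phi''=\nabla W(\Phi)$ and $\mathcal L(z\Phi')=-2\Phi''$. Expanding $\mathcal P$ thus gives

$$\mathcal P=(\mathcal L(z\Phi'),w)+O(Y).\tag{C.2}$$

To control the phases, set $g_j=\Phi_j\,(\psi_j/\Phi_j)'$. Then

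$$|g_j|^2=|w_j'-w_j\Phi_j'/\Phi_j|^2+\varpi_j^2,$$

so $\|g_j\|_{L^2}^2\lesssim Y$. Write $\psi_j=e^{iS_j}(\Phi_j+v_j)$ with $S_j=\arg\psi_j(0)$, and integrate $g_j/\Phi_j$ from $0$ to $z$. The resulting kernel $\Phi_j(z)/\Phi_j(z')$ is bounded, and on the empty side it decays exponentially in $|z-z'|$. Hence

$$|v_j|^2\lesssim Y(1+|z|),\qquad \int_{\text{empty side}}|v_j|^2dz\lesssim Y.\tag{C.3}$$

The first part of the rate is

$$\mathcal R^{(1)}=\sum_jc_j\,\mathrm{Re}\,(\mathsf M\psi_j,-\psi_j''+2\mathcal V_j\psi_j).$$

Its kinetic term is $o(1)$, for $\Psi$ as well as for $A$, because $\mathsf M$ is antisymmetric and $[\partial_z,\mathsf M]=O(\epsilon)$. In the potential term, for $|z-z'|\le1$,

$$
0\le A_j(z)A_j(z')-\mathrm{Re}\,\bar\psi_j(z)\psi_j(z')\le\tfrac12\Phi_j(z)\Phi_j(z')\Big|\int_z^{z'}\frac{g_j}{\Phi_j}\Big|^2\lesssim\int_{z-1}^{z+1}|g_j|^2 .
$$

We may therefore replace $\Psi$ by $A$ with an error $O(Y)$. Now $-A''+\nabla W(A)=\mathcal Lw+O(|w|^2)$, and $\mathsf MA_j=K*\Phi_j'+O(\sqrt Y)$ in $H^1$. This yields

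$$\mathcal R^{(1)}=\sum_jc_j\,(K*\Phi_j',(\mathcal Lw)_j)+O(Y).\tag{C.4}$$

For the second part, $m(y)=m^0(y)+O(\sqrt Y)$, so only bounded $y$ contribute. For these $y$, each of

$$\hat z,\quad B_j,\quad Z_j-e^{iS_j},\quad \partial_{\hat z}\mathrm{Im}(B_j\bar Z_j)$$

is $O(\sqrt Y)$, and $\int\kappa\,dy=1+O(\sqrt Y)$. The bound on $B_j$ is where $(\Xi_j,\Phi_j)=0$ is used.

Along the vector field $-i\mathcal N$, the masses $m_j$ change at the rate $\int\omega'(z-y)A_j\varpi_j\,dz=O(\sqrt Y)$. By (C.3), $Z_j$ also changes at a rate $O(\sqrt Y)$. Up to $O(Y)$, only the variation of $\psi_j$ inside $B_j$ remains, and

$$\mathcal R^{(2)}=2\sum_j\mathrm{Re}\,e^{-iS_j}(\Xi_j,\mathcal N_j)+O(Y)=(\mathcal L\Xi,\mathrm{Re}\,v)+O(Y).$$

We have $0\le w_j-\mathrm{Re}\,v_j\le4|v_j|^2/\Phi_j$. The function $(\mathcal L\Xi)_j$ decays exponentially and is bounded by a multiple of $\Phi_j$. Hence (C.3) allows us to replace $\mathrm{Re}\,v$ by $w$, giving

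$$\mathcal R^{(2)}=(\mathcal L\Xi,w)+O(Y).\tag{C.5}$$

By the definition of $\Xi$, the sum of (C.4) and (C.5) agrees with (C.2) up to $O(Y)$. ∎

### C.3 Proof of (B.2)

Let $\vartheta(\zeta)$ be a smooth cut-off with values in $[0,1]$ and compact support in $|\zeta|<1$. Let $\varphi(t)\ge0$ be a test function. With $\partial_\perp=\epsilon\partial_h$, equation (1) reads

$$
i\epsilon^{3/2}\partial_t\Psi=\mathcal N-\tfrac12\partial_\perp(\beta^{-2}\partial_\perp\Psi)+\partial_z\big(O(\delta)\,\partial_z\Psi\big)+O(\epsilon)\big(|\partial_z\Psi|+|\partial_\perp\Psi|\big).
$$

Use this to compute $\epsilon^{3/2}\frac d{dt}\int\vartheta\,\mathcal G\,d\zeta$, then multiply by $\varphi$ and integrate in time.

By (a), the total time derivative, the motion of $f$, and the last two terms of the equation all contribute $o(1)$.

In the transverse term, integrate by parts in $\zeta$. Derivatives falling on $\vartheta$ or $n$ contribute $O(\epsilon/\delta)$, again by (a). The remaining term is a constant multiple of $D^2\mathcal G[\partial_\perp\Psi,i\beta^{-2}\partial_\perp\Psi]$. By (b), it is controlled by

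$$\mathcal E_\perp=\tfrac12\int_{\rm window}\beta^{-2}|\partial_\perp\Psi|^2dz .$$

We conclude that

$$\Big|\iint\varphi\,\vartheta\,\mathcal R\,d\zeta\,dt\Big|\lesssim\iint\varphi\,\mathcal E_\perp\,d\zeta\,dt+o(1).$$

Now apply (d) on regular lines. On irregular lines, which have measure $o(1)$, apply (c) and write $\mathcal E=(\mathcal E-\sigma n^{3/2})+\sigma n^{3/2}$. For the part weighted by $1-\vartheta$, use $|\mathcal P|\le\mathcal E$. The result is

$$
\Big|\iint\varphi\,\mathcal P\,d\zeta\,dt\Big|\lesssim\iint\varphi\,\big(\mathcal E+\mathcal E_\perp-\vartheta\,\sigma n_+^{3/2}\big)\,d\zeta\,dt+o(1).
$$

Take the limit (3), then let $\vartheta\uparrow1$ on $|\zeta|<1$, and finally let $r\to0$. The measure $\mathsf H_0$ gives no mass to the wall curve $\mathcal C$, and the subtracted term tends to $\int_{\mathcal C}\varphi\,\ell\,d\mathsf W$. Therefore

$$\Big|\int_{\mathcal C}\varphi\,\ell\,d(\mathsf Q_T-\mathsf F)\Big|\lesssim\int_{\mathcal C}\varphi\,\ell\,d\mathsf D .$$

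Since $\mathcal C$ is a graph over $t$ and $\varphi\ge0$ is arbitrary, this proves (B.2) and completes the proof of Theorem 1. ∎

## D Trapping and rotating ground states

*Proof of Theorem 2.* The distance in the theorem is continuous in $t$ and tends to zero at $t=0$. Suppose that its supremum does not tend to zero. Then, for any sufficiently small fixed $d_0>0$, there is a subsequence with times at which the distance equals $d_0$.

By Lemma 1, the states at these times have, along a further subsequence, a pattern with wall energy at most $E_0<4\min u$. Conservation of the populations forces this pattern to be a single arc of the original length. It is therefore $\chi(\cdot-\Theta)$ for some $\Theta$ with $U(\Theta)\le E_0$.

For small $d_0$, however, every translate at distance $d_0$ has $\Theta$ close to $\Theta_1$ or $\Theta_2$ modulo $2\pi$. There $U>E_0$, which is a contradiction. ∎

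*Proof of Theorem 3.* Completing the square gives

$$
E-\Omega L=\Big\langle\tfrac\epsilon2|\nabla A|^2+\frac F\epsilon+\tfrac12\sum_j|\mathbf q_j-\Omega\mathbf x^\perp A_j|^2\Big\rangle-\tfrac12\Omega^2\langle|\mathbf x|^2\rho\rangle .
$$

The last term is bounded at fixed populations. Comparison with Lemma 2 for $\mathbf v=\Omega\mathbf x^\perp$ then shows that the minimisers have bounded energy. For any such sequence,

$$\langle|\mathbf x|^2\rho\rangle\to\pi\nu_1(a^2+b^2)=I .$$

By Lemma 1, the first two terms have lower limit at least $U(0)$, and equality requires exactly two walls, both on the minor axis. Lemma 2 attains this bound with a vanishing third term. Hence the minimisers have these walls, and $\mathbf q_j-\Omega\mathbf x^\perp A_j\to0$ in $L^2$. Consequently

$$E_0=U(0)+\tfrac12I\Omega^2,\qquad P_0=2\pi\nu_1ab\,\Omega=I\Omega\sqrt{1-p^2},$$

which gives the stated initial values.

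For (i), note that $E_0<U(\pi/2)\le4\min u$ when $b\le2a$. Theorem 2 therefore applies, with $\Theta_2=-\Theta_1$ slightly below $\pi/2$.

For (ii) and (iii), note that $\ell^2\propto1+p\cos2\theta$, so $\max|\ell'/\ell|=p/\sqrt{1-p^2}$. While $\Theta$ increases within $[0,\pi/2]$, (7) keeps $D$ between $D(0)e^{-\pi\Lambda/2}$ and $D(0)e^{\pi\Lambda/2}$. Inserting these bounds in

$$\tfrac12I\dot\Theta^2=\tfrac12I\Omega^2-D-\big(U(\Theta)-U(0)\big)$$

shows that $\dot\Theta$ stays bounded away from zero in case (ii). In case (iii), the right-hand side would be negative at $\Theta=\pi/2$. ∎
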